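\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amsmath,amssymb}
\newcommand{\NQ}{N_{\rm abs}^{\rm Q}}
\newcommand{\NC}{N_{\rm abs}^{\rm coh}}
\newcommand{\E}{\mathbb{E}}
\DeclareMathOperator{\arsinh}{arsinh}

\title{Weakly invasive metrology without a time limit:\\
the maximal quantum advantage is exponential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A photosensitive sample can be probed only until it has absorbed a certain number of photons. For two coupled modes, quantum light is known to beat arbitrarily intense coherent states when the measurement time is limited. We determine how large the quantum advantage can be for uniformly absorbing linear samples with any number of modes, when time is unlimited and the coherent light may be stored, recycled, controlled by feedback and measured with a quantum computer. We construct samples for which a quantum protocol estimates a coupling strength with at most $K$ absorbed photons, while every coherent-state strategy needs at least $e^{K-3\sqrt K}$. This is optimal: every estimation problem that can be solved with $K$ absorbed photons can be solved by laser light, linear optics and photon counting with $e^{K+O(\sqrt K)}$. The samples have a very large number of modes, and we show that exponentially many are necessary at moderate coupling. A superpolynomial advantage survives any nonzero heralded efficiency and any preparation time.
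\end{abstract}

\section{Introduction}

Light damages many of the systems that it is used to measure, from living cells to atomic ensembles~\cite{Taylor,Wolfgramm}. For such samples the scarce resource is the number $N_{\rm abs}$ of absorbed photons, and one would like to know how far quantum light can lower it.

Perarnau-Llobet, Malz and Cirac~\cite{PMC} studied this question for the coupling $g$ between two modes that are absorbed at a rate $\gamma$. They showed that independent tests with coherent states of any intensity collect a Fisher information of at most $TN_{\rm abs}/\gamma$ in a time $T$, and that $N$-photon quantum states can exceed this by a factor of up to $N/N_{\rm abs}$. That advantage is one of speed. Per absorbed photon, classical light does remarkably well. Massar, Mitchison and Pironio~\cite{MMP} bounded general protocols and found that simple schemes come close to their bound. Classical multi-pass schemes come within a constant of the quantum limit for phase estimation~\cite{Birchall}, and Koppell and Kasevich~\cite{KK} showed that a chain interferometer or a cavity attains it (see Refs.~\cite{Wildfeuer,Nadarloo} for recent developments). Ref.~\cite{KK} leaves open whether quantum probes do better with few photons and little prior knowledge.

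For objects with many pixels, quantum query algorithms can reduce the dose relative to a pixel-by-pixel scan~\cite{MMP,Kent,Okamoto}. However, algorithms that use a single photon in linear optics can also be run with classical waves~\cite{Cerf,Spreeuw,Arrazola}. Exponential advantages have been proved for learning random displacements and classical signals~\cite{Oh,Cotler,Kannan}, where the cost is the number of measurement rounds. To our knowledge, no static linear sample was known to allow an unbounded advantage in absorbed photons over laser light that is recycled freely and measured arbitrarily.

Here we show that such samples exist, and we find the largest possible advantage. The task is still to estimate the coupling between two modes, but the spatial profile of these modes is unknown and must be obtained from other parts of the sample. A quantum protocol collects the profile piece by piece and repeats only the steps in which a photon was lost, as a quantum repeater does~\cite{DLCZ}. Coherent light has to survive all the steps in a row. As a result, $K$ absorbed photons can do the work of $e^{K-O(\sqrt K)}$. Compared with Ref.~\cite{PMC}, the advantage is exponential, needs no limit on time, and holds against a much larger class of classical strategies.

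We then prove the converse, by simulating an arbitrary quantum protocol with a single laser pulse. The two results match in the leading term of the exponent. Finally, we bound the number of modes that an advantage requires and discuss imperfect devices.

\section{Framework and physical setup}

The sample consists of $M$ bosonic modes $c_u$ with Hamiltonian $H=\sum_{u,v}h_{uv}c_u^\dagger c_v$ in a rotating frame ($\hbar=1$). All modes are absorbed at a known rate $\gamma$:
\begin{equation}\label{master}
\dot\rho=-i[H,\rho]+\gamma\sum_u\Big(c_u\rho c_u^\dagger-\tfrac12\{c_u^\dagger c_u,\rho\}\Big).
\end{equation}
The model of Ref.~\cite{PMC} has $M=2$ and $h=g\sigma_x/2$. In general, an \emph{estimation problem} is specified by a known set of possible Hermitian matrices $h$, a real parameter $g(h)$, and a tolerance $\Delta$. Any number $\nu$ of identical samples may be used. They form one sample with matrix $h\otimes 1_\nu$, and we count the photons absorbed by all of them.

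A protocol has finitely many rounds. Round $i$ consists of an instantaneous operation on the sample modes and the laboratory, followed by evolution under Eq.~\eqref{master} for a fixed time $t_i\ge0$. An exposure can be shortened by parking the light in the laboratory. Operations have countably many outcomes, with continuous ones understood as finely discretised. The list of outcomes is the \emph{record} $r$, and the estimate $\hat g$ is a function of $r$. The total time is $T=\sum_it_i$.

In a \emph{quantum protocol} the operations are arbitrary. In a \emph{coherent-state strategy} the sample and any finite number of lossless storage modes start in the vacuum. Each operation then has three steps, chosen according to the record so far:
\begin{itemize}
\item passive linear optics and displacements act on the sample and storage modes;
\item some storage modes are handed over to a receiver;
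\item the receiver, a quantum computer with unlimited memory, applies any quantum instrument to everything it holds and reports a classical outcome.
\end{itemize}
This class contains lasers of any intensity, cavities, multi-pass and Zeno interferometers, collective measurements and feedback. It also contains phase-insensitive amplifiers, which can be built from a beam splitter, heterodyne detection and feedforward~\cite{Josse}. What it lacks is nonclassical sources and coherent nonlinear processing of the probe light. In particular, the quantum state of the receiver cannot be sent back into the sample.

A protocol \emph{succeeds with budget $N$} if, for every possible $h$,
\begin{equation}\label{success}
\Pr\big[\,|\hat g-g(h)|\le\Delta\ \text{ and at most $N$ photons are absorbed}\,\big]\ge 2/3 .
\end{equation}
We write $\NQ$ and $\NC$ for the smallest integer budgets with which a quantum protocol and a coherent-state strategy can succeed. Neither the time nor the intensity is constrained in these definitions.

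\section{Optimal classical strategy}

We start with three inequalities that hold for every coherent-state strategy. Once the record is fixed, so are all the controls, and the light is in a coherent state. Let $z_h(t)\in\mathbb C^M$ be its amplitude in the sample, and let $y_h$ be the list of all amplitudes handed to the receiver. We write $|\cdot|$ for the Euclidean norm, $\|\cdot\|_\infty$ for the operator norm, and
\begin{equation}
\|z\|^2=\gamma\int_0^T|z(t)|^2\,dt .
\end{equation}
Given the record, the number of absorbed photons is Poisson distributed with mean $\|z_h\|^2$. In Appendix~\ref{app:coh} we show that, for any record and any two matrices $h,h'$,
\begin{align}
\|z_{h'}-z_h\|&\le\frac2\gamma\,\|(h'-h)z_h\|,\label{P1}\\
|y_{h'}-y_h|^2&\le\frac{1-e^{-\gamma T}}{\gamma^2}\,\|(h'-h)z_h\|^2 .\label{P2}
\end{align}
Moreover, whatever the receiver does, the distributions $P_h$ and $P_{h'}$ of the record obey
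\begin{equation}\label{P3}
D^2(P_h,P_{h'})\equiv\sum_r\Big(\sqrt{P_h(r)}-\sqrt{P_{h'}(r)}\Big)^2\le\tfrac12(\E_h+\E_{h'})\,|y_{h'}-y_h|^2 .
\end{equation}

Let us apply this to the two-mode model. Suppose that $\nu$ samples absorb on average at most $\nu N_{\rm abs}$ photons in total, for all $g$ near the true value. We insert Eq.~\eqref{P2} into Eq.~\eqref{P3}, using $z_h$ in the first expectation and $z_{h'}$ in the second. The Fisher information of the record satisfies $\mathcal F\le4\liminf_{g'\to g}D^2/(g'-g)^2$ by Fatou's lemma, so that
\begin{equation}\label{twomode}
\mathcal F\le\big(1-e^{-\gamma T}\big)\frac{\nu N_{\rm abs}}{\gamma^2}.
\end{equation}
For $\nu$ independent tests of duration $T/\nu$, we can apply this to each test separately and obtain $\mathcal F\le TN_{\rm abs}/\gamma$. This is the classical bound of Ref.~\cite{PMC}.

If light can be passed from one sample to the next, Eq.~\eqref{twomode} is tight in the limit of short rounds. Cancel the expected value of $g$ with a counter-rotation, drive the first mode so that its amplitude is $\alpha e^{\gamma t/2}$, and change the sample whenever it has absorbed its share. The mean number of absorbed photons is $\alpha^2(e^{\gamma T}-1)$. The final amplitude $\beta$ of the second mode has $|\partial_g\beta|=\alpha e^{-\gamma T/2}(e^{\gamma T}-1)/2\gamma$. Homodyne detection gives $\mathcal F=4|\partial_g\beta|^2$, which is the right-hand side of Eq.~\eqref{twomode}. This is a finite-time version of the chain interferometer of Ref.~\cite{KK}.

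The corresponding upper bound for quantum probes is $\nu N_{\rm abs}/\gamma^2$~\cite{PMC} (see Refs.~\cite{DCS,Gorecki} for adaptive versions). Hence recycling removes the two-mode advantage once $T\gg1/\gamma$. An advantage that survives must have a different origin.

\section{Quantum strategies}\label{sec:Q}

We now hide the two coupled modes inside a larger sample. Fix integers $k\ge2$ and $m$, and two known rates $g_0,g_1>0$. The sample depends on unknown signs $x_{j,u}=\pm1$, with $j=1,\dots,k$ and $u=1,\dots,m$. They define the unit vectors
\begin{equation}
\psi_j=\frac1{\sqrt m}(x_{j,1},\dots,x_{j,m}),\qquad \Psi=\psi_1\otimes\cdots\otimes\psi_k .
\end{equation}
The sample contains $k$ \emph{references}, each made of a port $c_{j,0}$ and an array of modes $c_{j,u}$. It also contains a \emph{target}, made of two arrays $a_{\bf u}$ and $b_{\bf u}$ indexed by ${\bf u}\in\{1,\dots,m\}^k$. The Hamiltonian is
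\begin{equation}\label{hidden}
H=\frac{g_0}2\sum_{j=1}^k\big(c_{j,0}^\dagger c_{\psi_j}+{\rm H.c.}\big)+\frac g2\big(a_\Psi^\dagger b_\Psi+{\rm H.c.}\big).
\end{equation}
Here $c_{\psi_j}=\sum_u\psi_j(u)c_{j,u}$ and $a_\Psi=\sum_{\bf u}\Psi({\bf u})a_{\bf u}$, and likewise for $b_\Psi$. Each term is a beam-splitter coupling of the kind studied in Ref.~\cite{PMC}, and all other modes only absorb. The task is to estimate $g\in[0,g_1]$ with tolerance $\Delta=\varepsilon g_1$, for a fixed $\varepsilon\in(0,1/2)$. The results depend on the two numbers
\begin{equation}\label{pG}
p=e^{-2\arsinh(\gamma/g_0)},\qquad G=1+\max(g_0,g_1)/\gamma .
\end{equation}

The quantum protocol consists of the following steps.
\begin{enumerate}
\item Send a photon into the port of reference $j$ and transfer it to a storage array, where it has the profile $\psi_j$. Appendix~\ref{app:transfer} does this, without knowing $x$, with a probability $p'$ arbitrarily close to $p$. Measure the total photon number in the storage array, which leaves the profile intact, and repeat until the photon is found. Do this for every $j$.
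\item Apply the isometry that maps $k$ stored photons at positions $u_1,\dots,u_k$ to one photon in the mode $a_{(u_1,\dots,u_k)}$. This fuses them into a photon in the mode $a_\Psi$.
\item Wait for a time $\pi/g_1$ and measure the total photon number in each target array. The photon survives with probability $q=e^{-\pi\gamma/g_1}$, and is then found in the array $b$ with probability $\sin^2(\pi g/2g_1)$. It still has the profile $\Psi$, so move it to the array $a$ and use it again. If it is lost, return to step 1.
\end{enumerate}
Stored photons also serve as references in Ref.~\cite{Sirotin}, where they are processed inside the receiver. Here it is essential that the processed photon returns to the sample.

We stop after $n=\lceil2\varepsilon^{-4}\rceil$ trials in which the photon survived, and obtain $\hat g$ by inverting the observed frequency. For $\theta,\theta'\in[0,\pi/2]$ one has $|\sin^2\theta-\sin^2\theta'|\ge\sin^2(\theta-\theta')\ge(2/\pi)^2(\theta-\theta')^2$. It is therefore enough that the frequency be accurate to $\varepsilon^2$. By Hoeffding's inequality, this fails with probability at most $2e^{-4}<0.04$.

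Each failed transfer costs at most one absorbed photon. The number $X$ of failed transfers per fused photon is a sum of $k$ geometric variables, with
\begin{equation}\label{X}
\E X=k\,\frac{1-p'}{p'},\qquad {\rm Var}\,X=k\,\frac{1-p'}{p'^2}.
\end{equation}
On average $n(1/q-1)$ fused photons are lost. Markov's inequality, which also lets us cap the number of rounds, then gives
\begin{equation}\label{Qcost}
\NQ\le C_\varepsilon\Big(1+k\,\frac{1-p}p\Big)\qquad\text{for }g_1\ge\gamma,
\end{equation}
where $C_\varepsilon$ depends only on $\varepsilon$.

For coherent light, the losses in the $k$ references multiply instead of adding. \emph{For all $k\ge2$, $g_0,g_1>0$ and $m\ge G^4p^{-3k}$, the problem defined by Eq.~\eqref{hidden} has}
\begin{equation}\label{Ccost}
\NC+1>\frac{p^{-k}}{24000\,k^2G^6}.
\end{equation}
The proof is given in Appendix~\ref{app:lower} and rests on three facts. First, information on $g$ comes only from light in the modes $a_\Psi$ and $b_\Psi$. Second, light has an appreciable overlap with $\Psi$ only if its amplitude has degree at least $k$ in the signs, and each degree costs a factor $p$ in energy for any linear-optical control. Third, the receiver learns too little about $x$ for feedback to help.

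To obtain the largest advantage, take a large integer $K$ and set
\begin{equation}
g_0=g_1=K\gamma,\qquad k=\big\lfloor K(K-2\sqrt K)/2\big\rfloor,\qquad m=\lceil G^4p^{-3k}\rceil .
\end{equation}
We can arrange that $(1-p')/p'=2/K+O(K^{-2})$. Then Eq.~\eqref{X} gives $\E X=K-2\sqrt K+O(1)$ and ${\rm Var}\,X=K+o(K)$, so $\Pr[X>K]\le1/4+o(1)$ by Chebyshev's inequality. The first fused photon survives all $n$ trials with probability $e^{-n\pi/K}\to1$. The protocol thus fails with probability at most $0.29+o(1)$ when the budget is $K$. On the other hand, $\ln p^{-k}=K-2\sqrt K+O(1)$, and the denominator of Eq.~\eqref{Ccost} is polynomial in $K$. \emph{Hence, for every sufficiently large $K$, there is an estimation problem with}
\begin{equation}\label{main}
\NQ\le K\qquad\text{\emph{and}}\qquad \NC\ge e^{K-3\sqrt K}.
\end{equation}

This sample has $M=e^{O(K^3)}$ modes. Smaller samples give polynomial advantages. Take $g_1=\gamma$, a fixed $k$, and $g_0\ll\gamma$, so that $p\ll1$. Equations~\eqref{Qcost} and~\eqref{Ccost} then give $\NQ=O(1/p)$ and $\NC=\Omega(p^{-k})$, with $M$ polynomial in $1/p$. Two linear arrays and a square target already give a quadratic separation.

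\section{Limits to the quantum advantage}

It is natural to ask whether another sample, or a protocol with more elaborate error correction, could improve on Eq.~\eqref{main}. The exponent cannot be improved to leading order. \emph{For every estimation problem and every integer $K\ge\max(1,\NQ)$,}
\begin{equation}\label{upper}
\NC\le1000\,e^{K+23\sqrt K}.
\end{equation}
No assumption is made on the number of modes or on the size of $h$. The strategy uses one laser pulse, passive linear optics and photon counting, without feedback.

The proof is given in Appendix~\ref{app:sim}. As in the known optical simulations of quantum circuits~\cite{Cerf,Spreeuw,Arrazola}, each basis state of the protocol is represented by one optical mode. An interaction of $n$ photons with the sample becomes $n$ successive passes of the pulse. The difficulty is that the protocol may superpose histories with very different exposures, which the sample attenuates differently. We compensate for this with a coherent counter that is erased at the end. We also show that histories with an exposure above $K+O(\sqrt K)$ contribute little, even though they interfere with the others.

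Let $\mathcal N(K)$ be the supremum of $\NC$ over all problems with $\NQ\le K$. Equations~\eqref{main} and~\eqref{upper} combine into our main result: for all sufficiently large $K$,
\begin{equation}\label{law}
\boxed{\;K-3\sqrt K\;\le\;\ln\mathcal N(K)\;\le\;K+23\sqrt K+7 .\;}
\end{equation}

A large number of modes is unavoidable. \emph{If $\|h\|_\infty\le\Lambda$ for all possible $h$, and $K\ge\max(1,\NQ)$ is an integer, then}
\begin{equation}\label{modes}
\NC\le C\,M^3K^2(1+\Lambda/\gamma)
\end{equation}
\emph{with a universal constant $C$} (Appendix~\ref{app:modes}). When $\Lambda/\gamma$ is polynomial in $K$, as in our construction, a separation like Eq.~\eqref{main} therefore requires $M\ge e^{K/3-o(K)}$.

\section{Quantum advantage with imperfections}

The two-mode advantage is fragile. With a detection efficiency $\eta$ and an extra time $t_{\rm ext}$ per test, it is at most $\eta/(1-\eta)$ and at most $1/\gamma t_{\rm ext}$~\cite{PMC}. In the present setting $t_{\rm ext}$ plays no role, and no threshold on $\eta$ appears.

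Suppose that a photon survives each transfer into or out of the sample with probability $\eta>0$. Suppose also that photons can only be fused in pairs, and that a fusion succeeds with probability $\eta$ and otherwise destroys both photons. We assume that storage is lossless and that failures are reliably heralded. Take $g_0=g_1=\gamma$ and let $k$ be a power of two.

Replace the transfer in step 1 by free evolution for a time $\pi/\gamma$. It then succeeds with probability $\eta^2e^{-\pi}$, which is also the survival probability in step 3. Carry out step 2 along a binary tree, rebuilding a subtree whenever its fusion fails. Each of the $\log_2k$ levels multiplies the mean number of attempts by $2/\eta$. Markov's inequality shows that the imperfect protocol succeeds with a budget
\begin{equation}
N\le C_{\varepsilon,\eta}\,k^{\,1+\log_2(1/\eta)} .
\end{equation}
If the fusions are deterministic, the exponent is $1$. Coherent-state strategies with \emph{perfect} devices still need $\Omega\big((3+2\sqrt2)^k/k^2\big)$ absorbed photons, by Eq.~\eqref{Ccost}. The advantage is thus superpolynomial for every $\eta>0$, and it remains exponential if only the interface to the sample is lossy.

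\section{Conclusions}

We have determined the largest advantage in absorbed photons that quantum protocols can have over coherent-state strategies for uniformly absorbing linear samples. A quantum budget $K$ can be worth $e^{K+O(\sqrt K)}$ classical photons, and never more. Unlike the advantage found in Ref.~\cite{PMC}, it does not rely on a shortage of time, and it survives recycling of the light and arbitrary quantum processing of the output.

The samples that attain this limit are engineered and very large, so the result is a statement of principle and not an experimental proposal. It remains open to close the gap between the $e^{O(K^3)}$ modes that we use and the $e^{\Omega(K)}$ that are necessary, and to find naturally occurring samples with a similar structure.

\appendix

\section{Bounds for coherent-state strategies}\label{app:coh}

Fix the record and let $\delta=z_{h'}-z_h$ and $f=(h'-h)z_h$. Let $E(t)$ be the squared distance between the amplitudes for $h$ and $h'$, summed over all modes. This includes the storage modes and those already handed over, whose amplitudes we freeze. Displacements cancel in the difference and passive optics preserves $E$. During free evolution $\dot\delta=-(ih'+\gamma/2)\delta-if$. Hence
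\begin{equation}\label{energy}
\dot E\le2|\delta||f|-\gamma|\delta|^2,\qquad E\ge|\delta|^2,\qquad E(0)=0 .
\end{equation}
Integration and the Cauchy--Schwarz inequality give $0\le(2/\gamma)\|\delta\|\|f\|-\|\delta\|^2$, which is Eq.~\eqref{P1}. Next let $w=1-e^{-\gamma t}$, so that $\dot w=\gamma(1-w)$. Then
\begin{equation}
\frac d{dt}\frac Ew\le\frac{2|\delta||f|}w-\frac{\gamma|\delta|^2}{w^2}\le\frac{|f|^2}\gamma .
\end{equation}
Since $E=O(t^2)$ at short times, integration gives Eq.~\eqref{P2}.

For Eq.~\eqref{P3}, let $\rho_h^r$ be the unnormalised state of the receiver for a partial record $r$, and consider
\[
F=\sum_r\mathrm{Tr}\,\Big|\sqrt{\rho_h^r}\sqrt{\rho_{h'}^r}\Big| .
\]
Initially $F=1$. By monotonicity of the fidelity, no instrument decreases $F$. Handing over coherent states whose amplitudes differ by $d_r$ multiplies the term $r$ by $e^{-|d_r|^2/2}\ge1-|d_r|^2/2$. That term is at most $\sqrt{P_h(r)P_{h'}(r)}\le[P_h(r)+P_{h'}(r)]/2$. Summing over the rounds, we find at the end
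\begin{equation}
\sum_r\sqrt{P_h(r)P_{h'}(r)}\ge F\ge1-\tfrac14(\E_h+\E_{h'})|y_{h'}-y_h|^2,
\end{equation}
which is Eq.~\eqref{P3}.

\section{Transfer through a reference}\label{app:transfer}

The routine is a stepwise form of impedance-matched power transfer between two lossy resonators~\cite{Kurs}. Let the photon have amplitude $\alpha$ in the port and $-i\beta$ in the mode $c_{\psi_j}$, with $\alpha,\beta$ real. Then
\begin{equation}
\frac{d\alpha^2}{dt}=-g_0\alpha\beta-\gamma\alpha^2,\qquad \frac{d\beta^2}{dt}=g_0\alpha\beta-\gamma\beta^2 .
\end{equation}
Attach one storage mode to the port and one to each site of the array. Identical beam splitters on all sites preserve the profile $\psi_j$. The amplitudes do not depend on $x$ and are known. We can therefore redistribute at will the probability $\mathcal A$ held by the port and its storage mode, and likewise the probability $\mathcal B$ held by the two arrays.

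Start from $\mathcal A=1$ and $\mathcal B=0$. Load a small probability $\xi$ into the port and wait for a time $1/(g_0+\gamma)$. This gives $\mathcal A\ge1-\xi$ and $\mathcal B=\xi'\in(0,\xi)$. Now repeatedly load $\alpha^2=\xi'$ and $\beta=\sqrt p\,\alpha$, and wait for a short time $\tau$. In each step $\mathcal B$ grows and $\mathcal A$ falls, in the ratio
\begin{equation}
\frac{g_0\sqrt p-\gamma p}{g_0\sqrt p+\gamma}+O(\tau)=p+O(\tau),
\end{equation}
where we used $p^{-1/2}-p^{1/2}=2\gamma/g_0$. After finitely many steps $\mathcal A<\xi'$, and we move all the light to storage. The success probability is $p'=\mathcal B\ge(1-2\xi)(p-O(\tau))$.

\section{Cost of the hidden modes for coherent light}\label{app:lower}

Here we prove Eq.~\eqref{Ccost}. Let $h_{x,g}$ be the matrix of Eq.~\eqref{hidden}, and let $\Pi_x$ project onto the modes $a_\Psi$ and $b_\Psi$, in all copies of the sample. We have $\|h_{x,g}\|_\infty\le\gamma(G-1)/2$. If $x$ and $x'$ differ in $d$ signs, put $s^2=\sum_j|\psi_j-\psi_j'|^2=4d/m$. Then
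\[
1-\prod_j\langle\psi_j,\psi_j'\rangle^2\le\sum_j\big(1-\langle\psi_j,\psi_j'\rangle^2\big)\le s^2,
\]
and therefore
\begin{equation}\label{lip}
\|\Pi_x-\Pi_{x'}\|_\infty\le s,\qquad \|h_{x,g}-h_{x',g}\|_\infty\le\gamma(G-1)s/2 .
\end{equation}
For a given record, $z_x$ denotes the amplitude for $h_{x,0}$, and $z_0$ the amplitude for $h=0$.

\subsection{Reduction to bounded exposure}

Consider a strategy that succeeds with budget $N$. If a Poisson variable has mean $\mu>60(N+1)$, it is at most $N$ with probability below $4/\mu<1/15$, by Chebyshev's inequality. Thus, with probability at least $3/5$, the estimate is correct and $\|z_h\|^2\le60(N+1)$. By Eq.~\eqref{P1}, such records satisfy
\begin{equation}
\|z_0\|^2\le B\equiv60\,G^2(N+1).
\end{equation}
The function $z_0$ can be computed from the record. Modify the strategy so that it empties the sample and stops before any evolution that would take $\|z_0\|^2$ above $B$. The new strategy is still correct with probability at least $3/5$. For \emph{every} record it has $\|z_0\|\le\sqrt B$, and so $\|z_h\|\le G\sqrt B$ for all possible $h$, again by Eq.~\eqref{P1}.

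Since $\varepsilon<1/2$, the record distributions $P_{x,0}$ and $P_{x,g_1}$ have total variation distance at least $1/5$. This distance is at most $D$, so for every $x$
\begin{equation}\label{need}
D^2(P_{x,0},P_{x,g_1})\ge1/25 .
\end{equation}

\subsection{A fixed record and random signs}

Fix the record, let $x$ be uniform, and write $\|f\|_*^2=\E_x\|f_x\|^2$. We claim that
\begin{equation}\label{fixed}
\|\Pi_xz_x\|_*\le G\sqrt B\,\Big(2ek\,p^{k/2}+\sqrt{k/m}\Big).
\end{equation}
Expand $z_x$ in the orthonormal multilinear monomials of the signs. A monomial of degree less than $k$ misses at least one of the rows $j$. Grouping such monomials by the first missed row gives an orthogonal decomposition $z=z^{\rm hi}+\sum_jz^{(j)}$. Here $z^{\rm hi}$ has degree at least $k$, and $z^{(j)}$ does not depend on row $j$.

The projector $\Pi_x$ is dominated by the projector onto $\psi_j$ in the $j$th tensor factor of the target. The average of the latter over row $j$ is $1/m$ times the identity on the target. Hence
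\begin{equation}\label{low}
\sum_j\|\Pi_xz^{(j)}\|_*\le\frac1{\sqrt m}\sum_j\|z^{(j)}\|_*\le\sqrt{k/m}\;G\sqrt B .
\end{equation}

To bound $z^{\rm hi}$ we use the exponential weights of Combes and Thomas~\cite{CT}, with the degree in place of a distance. Let $\mathsf D$ multiply each monomial by its degree, and let $\mathsf h$ be multiplication by $h_{x,0}$. The operator $\mathsf h$ is self-adjoint with norm $g_0/2$. It is linear in the signs, so $\mathsf h=\mathsf h_++\mathsf h_-$, where $\mathsf h_+=\mathsf h_-^\dagger$ raises the degree by one. For $\lambda>1$, the function $\delta=\lambda^{\mathsf D}(z_x-z_0)$ obeys
\begin{equation}
\dot\delta=-\big[i(\lambda\mathsf h_++\lambda^{-1}\mathsf h_-)+\gamma/2\big]\delta-i\lambda\,\mathsf hz_0
\end{equation}
during free evolution. The Hermitian part of $-i(\lambda\mathsf h_++\lambda^{-1}\mathsf h_-)$ is
\[
\tfrac12(\lambda-\lambda^{-1})(-i\mathsf h_++i\mathsf h_-)=\tfrac12(\lambda-\lambda^{-1})\,i^{-\mathsf D}\,\mathsf h\,i^{\mathsf D},
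\]
which has norm $(\lambda-\lambda^{-1})g_0/4$. Choose $\lambda$ so that $(\lambda-\lambda^{-1})g_0/2=(1-1/k)\gamma$.

The controls do not depend on $x$, so they commute with $\lambda^{\mathsf D}$. We can then repeat the energy balance~\eqref{energy} for the weighted differences, averaged over $x$. The damping $\gamma$ is reduced to $\gamma/k$, and we get
\begin{equation}
0\le\frac{\lambda g_0}\gamma\|\delta\|_*\|z_0\|-\frac1k\|\delta\|_*^2,
\qquad\text{so}\qquad
\|z^{\rm hi}\|_*\le\lambda^{-k}\|\delta\|_*\le k\,\frac{g_0}\gamma\,\lambda^{1-k}\sqrt B .
\end{equation}
With $\ell(v)=v+\sqrt{1+v^2}$ we have $p^{-1/2}=\ell(\gamma/g_0)$ and $\lambda=\ell\big((1-1/k)\gamma/g_0\big)\ge(1-1/k)p^{-1/2}$. Thus $\lambda^{1-k}\le e\,p^{(k-1)/2}$. Also $(g_0/\gamma)p^{-1/2}=1+\sqrt{1+g_0^2/\gamma^2}\le2G$. It follows that $\|z^{\rm hi}\|_*\le2ekG\,p^{k/2}\sqrt B$, which together with Eq.~\eqref{low} proves Eq.~\eqref{fixed}.

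\subsection{Feedback}

In the actual experiment the record is correlated with $x$. We use two standard facts about the uniform distribution $U$ on $\{\pm1\}^L$, here with $L=km$.
\begin{itemize}
\item Gross's logarithmic Sobolev inequality~\cite{Gross}: for real $f$,
\[
\E[f^2\ln f^2]-\E f^2\ln\E f^2\le\tfrac12\sum_{i=1}^L\E\big[f(x)-f(x^{(i)})\big]^2,
\]
where $x^{(i)}$ is $x$ with the $i$th sign flipped.
\item Marton's transportation inequality~\cite{Marton}: any distribution $Q$ has a coupling with $U$ whose mean Hamming distance is at most $\sqrt{L\,{\rm KL}(Q\|U)/2}$, where KL is the relative entropy in nats.
\end{itemize}

Fix $g\in\{0,g_1\}$, draw $x$ uniformly and draw $r$ from $P_{x,g}$. By Eqs.~\eqref{P2}, \eqref{P3} and~\eqref{lip}, flipping one sign gives $D^2(P_{x,g},P_{x^{(i)},g})\le G^4B/m$. Apply Gross's inequality to $f(x)=\sqrt{P_{x,g}(r)}$ and sum over $r$. This bounds the mutual information between $x$ and $r$ by
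\begin{equation}
I\le kG^4B/2 .
\end{equation}
For each $r$, couple the posterior distribution of $x$ to a uniform $x'$ by Marton's inequality. Then $x'$ is independent of $r$. By Jensen's inequality, the mean Hamming distance between $x$ and $x'$ is at most $\sqrt{kmI/2}$, so that
\begin{equation}
\E s^2\le2kG^2\sqrt{B/m}.
\end{equation}
For every record, Eqs.~\eqref{P1} and~\eqref{lip} give
\[
\|\Pi_xz_x\|\le\|\Pi_{x'}z_{x'}\|+s\|z_{x'}\|+\|z_x-z_{x'}\|\le\|\Pi_{x'}z_{x'}\|+G^2\sqrt B\,s .
\]
Equation~\eqref{fixed} applies to the first term, because $x'$ is independent of $r$. For both values of $g$ we conclude that
\begin{equation}\label{theta}
\big(\E\|\Pi_xz_x\|^2\big)^{1/2}\le G\sqrt B\,\Theta,\qquad
\Theta=2ek\,p^{k/2}+\sqrt{k/m}+G^2\sqrt{2k}\,(B/m)^{1/4}.
\end{equation}

\subsection{Conclusion of the proof}

The last step is a hybrid argument in the spirit of Ref.~\cite{BBBV}. We have $\|(h_{x,g_1}-h_{x,0})z_x\|=(g_1/2)\|\Pi_xz_x\|$. Insert this into Eqs.~\eqref{P2} and~\eqref{P3}, average over $x$, and use Eqs.~\eqref{need} and~\eqref{theta}. The result is $1/25\le G^4B\Theta^2/4$, that is,
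\begin{equation}\label{last}
G^2\sqrt B\,\Theta\ge2/5 .
\end{equation}
Suppose that $B\le p^{-k}/(400k^2G^4)$. Since $m\ge G^4p^{-3k}$, each of the last two terms of $\Theta$ is at most $kp^{k/2}$. Then $\Theta<8kp^{k/2}$, which contradicts Eq.~\eqref{last}. Hence $60G^2(N+1)>p^{-k}/(400k^2G^4)$, and this is Eq.~\eqref{Ccost}.

\section{Simulation of quantum protocols with laser light}\label{app:sim}

Here we prove Eq.~\eqref{upper}. Norms of state vectors and wave functions are written $\|\cdot\|_2$.

\subsection{Purification and exposure}

Take a quantum protocol with $L$ rounds that succeeds with budget $K\ge1$. Replace its operations by isometries $V_i$ that keep all outcomes and discarded systems. Uniform absorption commutes with the Hamiltonian evolution, so the free evolution in round $i$ splits into two steps. First, a known beam splitter $W_i$ moves each photon to a fresh environment with probability $1-e^{-\gamma t_i}$. Then a unitary $U_i$ applies $e^{-iht_i}$ to each remaining photon.

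Let $Q_n$ project onto $n$ photons in the sample, and $P_K$ onto at most $K$ photons in all environments together. A history $(n_1,\dots,n_L)$ has \emph{exposure} $s=\gamma\sum_in_it_i$. For a function $\phi$ of the exposure, define
\begin{equation}
\Phi[\phi]=\sum_{n_1,\dots,n_L}\phi(s)\,P_K\,(U_LQ_{n_L}W_LV_L)\cdots(U_1Q_{n_1}W_1V_1)\,|0\rangle .
\end{equation}
If $\Gamma_h$ projects onto the records with $|\hat g-g(h)|\le\Delta$, then Eq.~\eqref{success} reads $\|\Gamma_h\Phi[1]\|_2^2\ge2/3$.

The matrices $e^{-iht_i}$ lie in a compact group, so the state in each round ranges over a compact set. By truncating the sample and laboratory spaces, we may therefore replace the $V_i$ by contractions between finite-dimensional spaces. This changes $\Phi[1]$ by an arbitrarily small amount, uniformly in $h$. We keep the change below $0.01$.

We need the following \emph{weighted bound}. Let $0<\mu<1$. Replace each $e^{-iht_i}$ by any matrix of norm at most $e^{\mu\gamma t_i/2}$, and allow unitaries controlled by $n_i$ to act on an extra register in a normalised state. Then the final vector, projected with $P_K$, has norm at most
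\begin{equation}\label{weighted}
(1-\mu)^{-K/2}.
\end{equation}
To see this, multiply the amplitude of each absorption by $\sqrt{1-\mu}$. By convexity,
\[
e^{-(1-\mu)\gamma t_i}+(1-\mu)(1-e^{-\gamma t_i})\le1 .
\]
The map applied to each photon is thus a contraction, and so is its second quantisation. Undoing the weights on the range of $P_K$ costs at most the factor~\eqref{weighted}.

\subsection{Cutting off large exposures}

As a counter, add a particle on a line with a real wave function $\chi$, and translate it by $\gamma n_it_i$ in round $i$. Contracting it with $\chi'$ at the end multiplies a history of exposure $s$ by
\begin{equation}
w(s)=\int\chi'(\sigma+s)\chi(\sigma)\,d\sigma .
\end{equation}
Set $R=\sqrt K$, $S=K+22\sqrt K$, and
\[
\phi(s)=\frac1R\int_0^R\mathbf 1[\sigma+s\le S+R]\,d\sigma .
\]
This function equals $1$ for $s\le S$ and $0$ for $s\ge S+R$. With
\[
\chi(\sigma)=R^{-1}e^{\mu\sigma/2}\,\mathbf 1[0\le\sigma\le R],\qquad \chi'(\sigma)=e^{-\mu\sigma/2}\,\mathbf 1[\sigma>S+R],
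\]
we have $1-\phi(s)=e^{\mu s/2}w(s)$ and $\|\chi\|_2\|\chi'\|_2\le e^{-\mu S/2}/\mu R$. The factor $e^{\mu s/2}$ amounts to multiplying each $e^{-iht_i}$ by $e^{\mu\gamma t_i/2}$, so the weighted bound applies. Choose $\mu=1/(2\sqrt K)$ and use $-\ln(1-\mu)\le\mu+\mu^2$. Then
\begin{equation}
\|\Phi[1-\phi]\|_2\le\frac{(1-\mu)^{-K/2}e^{-\mu S/2}}{\mu R}\le2e^{1/8-22/4}<0.01 .
\end{equation}
Including the truncation error, we obtain for every $h$
\begin{equation}\label{good}
\|\Gamma_h\Phi[\phi]\|_2^2\ge\big(\sqrt{2/3}-0.02\big)^2>0.63,\qquad \|\Phi[\phi]\|_2^2\le1.02^2 .
\end{equation}

\subsection{The optical network}

Now use a counter with
\[
\chi(\sigma)=e^{-\sigma/2}\,\mathbf 1[0\le\sigma\le R],\qquad \chi'(\sigma)=e^{(\sigma-S-R)/2}\,\mathbf 1[\sigma\le S+R].
\]
Both functions have norm at most one, and
\begin{equation}\label{compensate}
e^{-s/2}w(s)=R\,e^{-(S+R)/2}\phi(s).
\end{equation}
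Only finitely many translates of $\chi$ occur, so the counter is effectively finite dimensional.

Assign one storage mode to each basis vector of the purified protocol and the counter. The maps $V_i$, $W_i$, $P_K$ and the operations on the counter are known contractions. They can be applied to the vector of amplitudes by passive linear optics with vacuum ancillas.

To apply $U_i$, embed each $n$-photon sector in $(\mathbb C^M)^{\otimes n}$, where $U_i$ acts as $(e^{-iht_i})^{\otimes n}$. For one tensor factor, the modes fall into groups of $M$, one group for each value of all other indices. Send these groups through the sample one after another, each for a time $t_i$, and repeat for the other factors. This applies $e^{-\gamma nt_i/2}U_i$ to the $n$-photon sector. Over the whole protocol, each history acquires the extra factor $e^{-s/2}$.

By Eq.~\eqref{compensate}, a laser pulse of amplitude $\alpha$ leaves the network with the amplitudes $\alpha Re^{-(S+R)/2}\Phi[\phi]$. Take $\alpha^2=500\,e^{S+R}$ and count the photons in all output modes. Each count labels a record of the quantum protocol, and hence an estimate. The numbers of correct and incorrect estimates are independent Poisson variables. By Eq.~\eqref{good}, their total mean $\bar n$ exceeds $300$, and the correct ones carry more than $60\%$ of it. By Chebyshev's inequality, the correct estimates fail to be a strict majority with probability at most $25/\bar n<0.09$. Otherwise the median of all estimates is correct.

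The number of absorbed photons is Poisson distributed with mean at most $\alpha^2$. It exceeds $2\alpha^2$ with probability at most $\alpha^{-2}<0.01$. The strategy thus succeeds with budget $2\alpha^2=1000\,e^{K+23\sqrt K}$.

\section{Samples with few modes}\label{app:modes}

Here we prove Eq.~\eqref{modes}. Write $\Phi_h$ for $\Phi[1]$, and let $h'$ be any Hermitian matrix. For a truncated protocol, $\Phi_{h+\zeta(h'-h)}$ is an entire function of $\zeta$. In the strip $|{\rm Im}\,\zeta|\le\mu\gamma/(2\|h'-h\|_\infty)$ the propagators have norm at most $e^{\mu\gamma t_i/2}$. For $\mu=1/(K+1)$, Eq.~\eqref{weighted} bounds the function by $\sqrt e$ in this strip. Cauchy's estimate for the derivative then gives
\begin{equation}
\|\Phi_{h'}-\Phi_h\|_2\le4(K+1)\,\|h'-h\|_\infty/\gamma ,
\end{equation}
and the bound persists when the truncation is removed.

If $\|h'-h\|_\infty\le\gamma/[50(K+1)]$, it follows that $\|\Gamma_h\Phi_{h'}\|_2^2\ge(\sqrt{2/3}-0.08)^2>1/2$. The median of the estimates that the quantum protocol would produce on $h'$ is then within $\Delta$ of $g(h)$. This median can be computed from $h'$ alone, so it is enough to learn $h$ to that accuracy.

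To do so, put $t=1/(2\Lambda+\gamma)$. Load the amplitude $\alpha$ into each mode in turn, wait for a time $t$, and heterodyne all modes. This estimates $e^{-iht}$ with a mean squared Frobenius error of at most $eM^2/\alpha^2$. Let $h'$ be the Hermitian matrix of norm at most $\Lambda$ whose propagator best fits this estimate in operator norm. Since $\Lambda t\le1/2$, the exponential series gives
\[
\|e^{-ih't}-e^{-iht}\|_\infty\ge(2-\sqrt e)\,t\,\|h'-h\|_\infty .
\]
By Markov's inequality, the required accuracy is reached with probability $0.9$ for some $\alpha=O(MK/\gamma t)$. The mean number of absorbed photons is at most $M\alpha^2\gamma t=O\big(M^3K^2(1+\Lambda/\gamma)\big)$. A second use of Markov's inequality gives Eq.~\eqref{modes}.

\end{document}
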